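# Traces, rigid bricks, and the finiteness of moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field. We show that if all of King's moduli spaces of stable $\Lambda$-modules are finite, then their local rings are spanned by traces, and hence have length at most $1+\dim J/[\Lambda,\Lambda]$. Consequently, over an algebra of finite global dimension, a single stable module with a self-extension forces an infinite family of stable modules of one dimension. As an application, we prove the second brick-Brauer–Thrall conjecture for algebras of finite global dimension with three simple modules. For arbitrary algebras with three simple modules we prove its infinitesimal form: infinitely many bricks force infinitely many bricks with self-extensions.

## 1. Introduction and terminology

Let $\Lambda$ be a basic finite dimensional algebra over an algebraically closed field $K$, with radical $J$ and $n$ simple modules. Huisgen-Zimmermann [HZ] determined when the modules with a given squarefree top have a moduli space. She also read off from the geometry of her Grassmannians when there are only finitely many modules with a given simple top. If that top does not recur as a composition factor, the modules in question are stable in the sense of King [Ki]. In particular they are *bricks*, that is, their endomorphism ring is $K$.

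The global form of her finiteness problem asks whether the absence of continuous moduli forces finiteness. This is the *second brick-Brauer–Thrall conjecture* [Mo, STV]: an algebra with infinitely many bricks has infinitely many bricks of some fixed dimension. See [As] for related conjectures. Mousavand and Paquette proved it for algebras whose $g$-vector fan misses an integer vector [MP1]. They also showed that an algebra with infinitely many bricks has infinitely many that are not $\tau$-rigid [MP2].

We do not settle the conjecture in general. We determine, for every algebra, what the absence of moduli implies about infinitesimal deformations, and we deduce the conjecture in a new case.

Put
$$h(\Lambda)=\dim_K J/[\Lambda,\Lambda],$$
where $[\Lambda,\Lambda]\subseteq J$ is the linear span of the commutators. By a theorem of Lenzing [Le], $h(\Lambda)=0$ if $\Lambda$ has finite global dimension. For a brick $B$, let $R(B)$ be its universal deformation ring. If $B$ is stable, this is the completed local ring of King's moduli scheme at $B$.

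**Theorem A.** *Let $\theta$ be a rigid weight. Then there are at most $n$ $\theta$-stable modules $B_1,\dots,B_r$. The rings $R(B_i)$ are finite dimensional, and the characters of the universal deformations define a surjection*
$$J/[\Lambda,\Lambda]\longrightarrow \operatorname{rad}R(B_1)\times\dots\times\operatorname{rad}R(B_r).$$
*In particular, $\sum_i(\dim_K R(B_i)-1)\le h(\Lambda)$.*

A self-extension of $B$ is given by a derivation $\delta:\Lambda\to\operatorname{End}_K(B)$. We call it *traceless* if $\operatorname{tr}\delta(\lambda)=0$ for all $\lambda\in\Lambda$. This does not depend on the choice of $\delta$.

**Theorem B.** (a) *If some stable module has a nonsplit traceless self-extension, then there is an infinite family of modules of one dimension, all stable for one weight. This applies whenever some stable $B$ has $\dim\operatorname{Ext}^1_\Lambda(B,B)>h(\Lambda)$.*

(b) *If $h(\Lambda)=0$, for instance if $\Lambda$ has finite global dimension, the following are equivalent:*

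1. *Every moduli space of stable modules is a finite set.*
2. *Every stable module $B$ satisfies $\operatorname{Ext}^1_\Lambda(B,B)=0$.*
3. *Every weight is rigid.*

The implication (1)⟹(2) is a global converse of Voigt's lemma. It fails for an individual moduli space, even over a triangular algebra (Example 3.3).

**Theorem C.** *Suppose that $n\le3$ and that $\Lambda$ has infinitely many bricks.*

(a) *Infinitely many bricks have nonsplit self-extensions.*

(b) *If $h(\Lambda)=0$, for instance if $\Lambda$ has finite global dimension, then there are infinitely many bricks of some fixed dimension.*

Part (a) sharpens [MP2] for $n\le 3$, since a $\tau$-rigid module has no self-extensions. Part (b) allows wild algebras and oriented cycles, and it covers all quasi-hereditary algebras with three simple modules.

The use of traces goes back to Lenzing's proof of the no loops theorem [Le, Ig]. That theorem is the case $\theta=0$ of Theorem A for algebras of finite global dimension. Behind our argument lies the derived invariance of Hochschild homology [Ke], of which we need only an elementary part. Section 2 recalls, with proofs, the description of stable modules for rigid weights from [Ja, BST, Yu]. The convexity criterion used in Section 4 is that of [AHIKM].

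**Notation and terminology.** Modules are finite dimensional left modules, and bricks are counted up to isomorphism. Morphisms of complexes are taken in $D^b(\Lambda\text{-mod})$. A module $B$ is *rigid* if $\operatorname{Ext}^1_\Lambda(B,B)=0$. By Voigt's lemma a rigid module has an open orbit, so there are only finitely many rigid modules of each dimension.

A *two-term complex* $X=(P_1\to P_0)$ consists of finitely generated projectives in degrees $-1$ and $0$. Its class $[X]=[P_0]-[P_1]$ lies in $K_0(\operatorname{proj}\Lambda)=\mathbb Z^n$, whose elements we call *weights*. A weight $\theta=[X]$ is evaluated on modules by
$$\theta(M)=\dim\operatorname{Hom}(X,M)-\dim\operatorname{Hom}(X,M[1]).$$
A module $M\neq0$ is *$\theta$-stable* if $\theta(M)=0$ and $\theta(M')<0$ for all submodules $0\ne M'\ne M$. It is *stable* if this holds for some $\theta$.

We write $E(X,Y)=\operatorname{Hom}(X,Y[1])$ and $e(X,Y)=\dim E(X,Y)$. A two-term complex $X$ is *presilting* if $E(X,X)=0$. It is *silting* if, in addition, it has $n$ nonisomorphic indecomposable summands. A weight is *rigid* if it is the class of a presilting complex.

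## 2. Rigid weights and their stable modules

### 2.A. Known results

We use the following facts.

**(F1)** [AIR, DF] Let $U$ be presilting, and let $\Lambda\to V\to U''\to\Lambda[1]$ be a triangle whose last map is a right $\operatorname{add}U$-approximation. Then $U\oplus V$ is silting.

**(F2)** [KY, BZ] For basic silting $T$, the category
$$\mathcal H_T=\{Z\mid \operatorname{Hom}(T,Z[i])=0\text{ for }i\ne0\}$$
is the heart of a t-structure. The functor $\operatorname{Hom}(T,-)$ identifies it with the category of right modules over $\Gamma=\operatorname{End}(T)$. Each $Z\in\mathcal H_T$ lies in a short exact sequence $0\to H^{-1}(Z)[1]\to Z\to H^0(Z)\to0$ in $\mathcal H_T$. In particular, a simple object of $\mathcal H_T$ is a module or a shifted module.

**(F3)** [AIR, DIJ] The classes of the indecomposable summands of a basic silting complex form a basis of $\mathbb Z^n$. The cones spanned by the summands of presilting complexes form a fan in $\mathbb R^n$. The two terms of a minimal presilting complex have no common summand. Hence the norm $\|\cdot\|_1$ is additive on the classes of its summands.

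**(F4)** [AIR] A basic presilting complex $U$ with $n-1$ indecomposable summands has exactly two basic silting completions $X\oplus U$ and $X'\oplus U$. They can be labeled so that there is a triangle $X\to U'\to X'\to X[1]$ whose first map is a minimal left $\operatorname{add}U$-approximation.

**(F5)** [DIJ] The fan is finite if and only if $\Lambda$ has finitely many bricks.

**(F6)** [MP1] If some weight is not rigid, then for some $\theta$ and $d$ there are infinitely many $\theta$-stable modules of dimension $d$.

### 2.B. Stable modules as simple objects

For a presilting complex $U$, put
$$\mathcal W_U=\{Z\mid\operatorname{Hom}(U,Z[i])=0\text{ for all }i\}.$$

**Lemma 2.1.** *Let $U$ be presilting, let $\theta=[U]$, and let $T$ be the basic silting complex with $\operatorname{add}T=\operatorname{add}(U\oplus V)$, where $V$ is as in* (F1). *Then every $\theta$-stable module $B$ is a simple object of $\mathcal H_T$.*

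*Proof.* Suppose that $H^0(U)\to B$ has nonzero image $I$. Then $\operatorname{Hom}(U,I[1])$ is a quotient of $E(U,U)=0$. So $\theta(I)>0$, contrary to stability. Thus $\operatorname{Hom}(U,B)=0$, and $\theta(B)=0$ gives $B\in\mathcal W_U$.

For $Z\in\mathcal W_U$, the triangle in (F1) gives $\operatorname{Hom}(V,Z[i])\cong H^i(Z)$. So an object of $\mathcal W_U$ lies in $\mathcal H_T$ exactly when it is a module. In particular $B\in\mathcal H_T$.

Since $\operatorname{Hom}(U,-)$ is exact on $\mathcal H_T$, all subobjects and quotients of $B$ in $\mathcal H_T$ lie in $\mathcal W_U$, and hence are modules. A subobject is therefore a submodule on which $\theta$ vanishes. It must be $0$ or $B$. ∎

**Lemma 2.2.** *In the situation of* (F4), *let $T=X\oplus U$. Let $B$ be the simple object of $\mathcal H_T$ with $\operatorname{Hom}(X,B)\ne0$. Then $B$ is a $[U]$-stable module lying in $\mathcal W_U$.*

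*Proof.* Clearly $B\in\mathcal W_U$. For $Z\in\mathcal W_U$, the triangle in (F4) gives
$$\operatorname{Hom}(X,Z[i])\cong\operatorname{Hom}(X',Z[i+1]).$$
For a module $N$ we have $\operatorname{Hom}(X',N[2])=0$. It follows that $B$ is not a shifted module, so it is a module. It also follows that every module in $\mathcal W_U$ lies in $\mathcal H_T$.

For a submodule $B'\subseteq B$ we have $\operatorname{Hom}(U,B')=0$, so $[U](B')\le0$. In case of equality, $B'$ and $B/B'$ lie in $\mathcal W_U$, hence in $\mathcal H_T$. Simplicity then gives $B'=0$ or $B'=B$. ∎

We call this module $B$ the *label* of the wall spanned by the summands of $U$.

## 3. Deformations and traces

### 3.A. Deformations of a simple object

Let $R$ be a commutative local artinian $K$-algebra with maximal ideal $\mathfrak m$ and residue field $K$. A *deformation* of a brick $B$ over $R$ is a $\Lambda\otimes R$-module $N$, free over $R$, with $N/\mathfrak mN\cong B$. Its *character* is
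$$\chi_N:\Lambda/[\Lambda,\Lambda]\to R,\qquad \lambda\mapsto\operatorname{tr}_R(\lambda|N).$$

Fix a basic silting complex $T=(P_1\to P_0)$ and a module $B$ that is simple in $\mathcal H_T$. Since $\Gamma=\operatorname{End}(T)$ is basic, $\operatorname{Hom}(T,B)$ is one-dimensional. It defines an algebra homomorphism $\rho_B:\Gamma\to K$.

Let $N$ be a deformation of $B$ over $R$. The map
$$\operatorname{Hom}_\Lambda(P_0,N)\longrightarrow\operatorname{Hom}_\Lambda(P_1,N)\tag{$*$}$$
is a map of free $R$-modules. Modulo $\mathfrak m$ it is surjective with one-dimensional kernel. So it is split surjective, and its kernel $\operatorname{Hom}(T,N)$ is free of rank one. The action of $\Gamma$ on this kernel is an algebra homomorphism $\rho_N:\Gamma\to R$ lifting $\rho_B$.

**Lemma 3.1.** *The assignment $N\mapsto\rho_N$ is a bijection, natural in $R$, from the isomorphism classes of deformations of $B$ over $R$ to the algebra homomorphisms $\Gamma\to R$ lifting $\rho_B$. Hence $R(B)$ is the local factor at $\rho_B$ of the largest commutative quotient of $\Gamma$.*

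*Proof.* Naturality follows from the splitting of $(*)$. A deformation is an object of $\mathcal H_T$ with an action of $R$. So the equivalence in (F2) gives injectivity.

Conversely, a lift $\rho$ makes $R$ into a $\Gamma\otimes R$-module, all of whose composition factors are $\operatorname{Hom}(T,B)$. Let $N\in\mathcal H_T$ be the corresponding object with its $R$-action. It is an iterated extension of $\dim R$ copies of $B$. So it is a module of dimension $\dim R\cdot\dim B$.

Choose a presentation $R^s\to R\to K\to0$. It yields an exact sequence $N^s\to N\to B\to0$ in $\mathcal H_T$. All kernels and images in it are iterated extensions of $B$, so it is also an exact sequence of modules. Thus $N/\mathfrak mN\cong B$. Counting dimensions shows that $N$ is free over $R$, and $\rho_N=\rho$ by construction. ∎

### 3.B. A Lefschetz formula

Let $\psi$ be an endomorphism of a finitely generated projective module $P$. Write $P$ as a summand of $\Lambda^m$ and extend $\psi$ by zero. The Hattori–Stallings trace $\operatorname{hs}(\psi)\in\Lambda/[\Lambda,\Lambda]$ is the sum of the diagonal entries of the resulting matrix. If $N$ is a $\Lambda\otimes R$-module that is free of finite rank over $R$, then $\psi$ acts on $\operatorname{Hom}_\Lambda(P,N)$ with trace $\chi_N(\operatorname{hs}\psi)$.

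For $\varphi\in\Gamma$, choose a representing chain map $(\varphi_1,\varphi_0)$ and put
$$t(\varphi)=\operatorname{hs}(\varphi_0)-\operatorname{hs}(\varphi_1).$$

**Lemma 3.2.** (a) *For every module $B$ that is simple in $\mathcal H_T$ and every deformation $N$ of $B$, we have $\rho_N(\varphi)=\chi_N(t(\varphi))$.*

(b) *If $\varphi\in\operatorname{rad}\Gamma$, then $t(\varphi)\in J/[\Lambda,\Lambda]$.*

*Proof.* (a) Traces are additive on the split exact sequence of free $R$-modules given by $(*)$ and its kernel.

(b) Let $S$ be a simple module. The scalar $\chi_S(t(\varphi))$ is the trace of $\varphi$ on $\operatorname{Hom}(T,S)$ minus its trace on $\operatorname{Hom}(T,S[1])$. Both vanish, because $\varphi$ is nilpotent. As $\Lambda$ is basic, the common kernel of the $\chi_S$ is $J/[\Lambda,\Lambda]$. ∎

*Proof of Theorem A.* By Lemma 2.1, the $\theta$-stable modules are distinct simple objects of one heart $\mathcal H_T$. So there are at most $n$ of them. By Lemma 3.1, the rings $R(B_i)$ are distinct local factors of the largest commutative quotient of $\Gamma$.

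Let $N_i$ be the universal deformations. Then the map
$$(\rho_{N_i})_i:\operatorname{rad}\Gamma\to\prod_i\operatorname{rad}R(B_i)$$
is surjective. Each $\chi_{N_i}$ maps $J$ into $\operatorname{rad}R(B_i)$, since $J$ acts nilpotently on $B_i$. By Lemma 3.2, the displayed surjection is $(\chi_{N_i})_i\circ t$, with $t$ taking values in $J/[\Lambda,\Lambda]$. So $(\chi_{N_i})_i$ is surjective on $J/[\Lambda,\Lambda]$. ∎

*Proof of Theorem B.* (a) Let $B$ be $\theta$-stable, and let $N$ be a traceless self-extension of $B$. View $N$ as a deformation over $K[\varepsilon]/(\varepsilon^2)$. Its character is $\chi_B+\varepsilon\operatorname{tr}\delta=\chi_B$, which vanishes on $J$.

If $\theta$ is rigid, Theorem A shows that the classifying map $R(B)\to K[\varepsilon]/(\varepsilon^2)$ kills $\operatorname{rad}R(B)$. So $N$ splits. If $N$ is nonsplit, $\theta$ is therefore not rigid, and (F6) provides the family.

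For the last assertion, note that $\operatorname{tr}\delta$ vanishes on commutators and on idempotents. So $\delta\mapsto\operatorname{tr}\delta$ maps $\operatorname{Ext}^1_\Lambda(B,B)$ linearly into a space of dimension $h(\Lambda)$.

(b) The implication (1)⟹(3) is (F6). If (3) holds, then $R(B)=K$ for all stable $B$ by Theorem A, which is (2). Voigt's lemma gives (2)⟹(1). ∎

**Example 3.3.** The bound in Theorem A is attained for $\Lambda=K[x]/(x^m)$ and $\theta=0$. Here $R(K)=\Lambda$ and $h(\Lambda)=m-1$.

The family in Theorem B need not pass through the given module. Take the quiver with arrows $a,b:1\to2$ and $a',b':2\to3$, and relations $a'b=b'a$ and $b'b=0$. This algebra has finite global dimension. For $\theta=(2,-1,-1)$, the stable modules of dimension vector $(1,1,1)$ are those with top $S_1$. Their moduli scheme is cut out of $\mathbb P^1\times\mathbb P^1$ by the two relations, so it is $\operatorname{Spec}K[u]/(u^2)$. The unique such module has a self-extension but does not move. The promised families lie in other dimension vectors.

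## 4. Algebras with three simple modules

Theorem C will follow from the next statement.

**Theorem 4.1.** *Suppose that $n\le3$, that $\Lambda$ has finitely many bricks of each dimension, and that all but finitely many stable modules are rigid. Then $\Lambda$ has finitely many bricks.*

The proof turns rigidity of labels into convexity of a piecewise linear function, and then applies Dirichlet's approximation theorem. The next two subsections are valid for all $n$, except where stated.

### 4.A. Walls with rigid labels

**Lemma 4.2.** *Suppose that $\Lambda$ has finitely many bricks of each dimension. In* (F4), *write $U=\bigoplus U_i$ and $U'=\bigoplus U_i^{a_i}$ with the $U_i$ indecomposable. If the label $B$ is rigid, then all $a_i\le1$.*

*Proof.* Put $T=X\oplus U$, and write $\operatorname{rad}$ for the radical of the category $\operatorname{add}T$. Minimality of the approximation gives
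$$a_i=\dim\ \operatorname{Hom}(X,U_i)\big/\operatorname{rad}(U,U_i)\operatorname{Hom}(X,U).$$

Since $B$ is rigid, the quiver of $\Gamma$ has no loop at $X$. So every radical endomorphism of $X$ factors through $\operatorname{add}U$. The denominator above therefore equals $\operatorname{rad}^2(X,U_i)$. Thus
$$a_i=\dim\operatorname{Ext}^1_{\mathcal H_T}(B_i,B),$$
where $B_i$ is the simple object belonging to $U_i$.

A nonsplit extension $0\to B\to Z\to B_i\to0$ is uniserial with two distinct composition factors. So $\operatorname{End}(Z)=K$, and nonproportional extension classes give nonisomorphic objects $Z$.

The subobject $H^{-1}(Z)[1]$ of $Z$ cannot be $B$, which is a module. It is therefore $0$ or $Z$. So $Z$ is a brick or a shifted brick, and its dimension is determined by $B$ and $B_i$. If $a_i\ge2$, we obtain infinitely many bricks of one dimension. ∎

### 4.B. The fan near rational planes

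In this subsection all weights are assumed rigid. For a weight $x$, let $X_x$ be the presilting complex of class $x$. Put
$$d(x,y)=e(X_x,X_y)+e(X_y,X_x),$$
and call $x,y$ *compatible* if $d(x,y)=0$. Pairwise compatible weights lie in a common cone of the fan.

**Lemma 4.3.** *We have $d(z,x+y)\le d(z,x)+d(z,y)$. If $d(x,y)>0$, then $d(x,x+y)$ and $d(x+y,y)$ are both smaller than $d(x,y)$.*

*Proof.* Let $Z$ be any two-term complex of class $w$. Up to contractible summands, $X_w$ has the same terms as $Z$. Being presilting, it has a dense orbit in the space of complexes with these terms [DF]. By semicontinuity,
$$e(X_w,Y)\le e(Z,Y)\quad\text{and}\quad e(Y,X_w)\le e(Y,Z)$$
for every two-term complex $Y$. Taking $Z=X_x\oplus X_y$ gives the first assertion.

For the second, write $X=X_x$ and $Y=X_y$. By symmetry we may assume $E(X,Y)\ne0$. Choose a nonsplit triangle $Y\to Z\to X\to Y[1]$. The complex $Z$ is two-term of class $x+y$. There are exact sequences
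$$\operatorname{End}(X)\to E(X,Y)\to E(X,Z)\to0,\qquad \operatorname{End}(Y)\to E(X,Y)\to E(Z,Y)\to0.$$
In both, the identity has nonzero image. So $e(X,Z)$ and $e(Z,Y)$ are smaller than $e(X,Y)$. Moreover, $E(Z,X)$ and $E(Y,Z)$ embed in $E(Y,X)$. Now apply semicontinuity. ∎

**Lemma 4.4.** (a) *For weights $x,y$, the cone they span is a finite union of cones spanned by compatible pairs $u,v\in\mathbb Nx+\mathbb Ny$. In particular, every rational plane is covered by finitely many cones of the fan.*

(b) *If $n=3$, every nonzero point of a cone of the fan has a neighborhood that is covered by finitely many maximal cones and meets no others.*

*Proof.* (a) If $d(x,y)>0$, subdivide at $x+y$ and use induction on $d(x,y)$.

(b) Suppose an open set is covered by finitely many maximal cones. Then it meets no other maximal cone, since it would meet the interior of that cone. So it suffices to find a covered neighborhood.

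This is clear for interior points of maximal cones. For interior points of walls it follows from (F4), because $[X]+[X']=[U']$ puts the two completions on opposite sides.

Now let $x$ be a weight on a ray. By Lemma 4.3, $y+mx$ is compatible with $x$ for every weight $y$ and all large $m$. So there are weights $y_1,y_2,y_3$, compatible with $x$, whose images positively span $\mathbb R^3/\mathbb Rx$. The cones spanned by $x,y_i,y_j$ cover a neighborhood of $x$.

Subdivide the cones spanned by $y_i,y_j$ as in (a). By Lemma 4.3, all weights $u,v$ that occur are compatible with $x$. So each of the finitely many triples $x,u,v$ lies in one cone of the fan. ∎

### 4.C. Convexity and approximation

*Proof of Theorem 4.1.* All weights are rigid by (F6). By (F5), it suffices to show that the fan is finite. For $n\le2$ this follows from Lemma 4.4(a). So let $n=3$, and suppose that the fan is infinite.

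By compactness of the unit sphere, there is a nonzero $\theta\in\mathbb R^3$ every neighborhood of which meets infinitely many maximal cones. By Lemma 4.4, $\theta$ lies in no cone of the fan and in no rational plane.

Each of the finitely many nonrigid stable modules $B$ defines a rational plane $\{\eta\mid\eta(B)=0\}$. Choose an open convex cone $\Omega\ni\theta$ that misses all these planes. By Lemma 2.2, every wall meeting $\Omega$ has a rigid label.

Define a function $s$ on the support of the fan by
$$s\Big(\sum m_i[X_i]\Big)=\sum m_i,$$
where the $X_i$ are the indecomposable summands of a basic silting complex and $m_i\ge0$. It is linear on each cone. By (F3), $s(x)\ge1$ for every nonzero weight $x$.

*We claim that $s$ is convex on $\Omega\cap\mathbb Q^3$.* By Lemma 4.4, a segment with endpoints in $\Omega\cap\mathbb Q^3$ has a convex open neighborhood in $\Omega$ covered by finitely many maximal cones. On that neighborhood $s$ is continuous and piecewise linear. So it suffices to check convexity across each wall that meets it.

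For such a wall, Lemma 4.2 gives
$$[X]+[X']=a_1[U_1]+a_2[U_2]\quad\text{with } a_1,a_2\le1.$$
Let $\ell$ be the linear form that agrees with $s$ on the cone of $X\oplus U$. Then
$$\ell([X'])=a_1+a_2-1\le1=s([X']).$$
This is convexity across the wall, and the claim follows.

Consequently, $s$ extends from $\Omega\cap\mathbb Q^3$ to a positively homogeneous convex function on $\Omega$. In particular, the extension is Lipschitz near $\theta$.

By Dirichlet's theorem there are integers $q_j\to\infty$ and weights $x_j$ with $x_j-q_j\theta\to0$. For some constant $C$ and all large $j$,
$$|s(x_j)-q_js(\theta)|\le C\,\|x_j-q_j\theta\|_1\longrightarrow0 .$$
Since $s(x_j)\ge1$, this forces $s(\theta)>0$. Hence there is $c>0$ with $s(x_j)\ge c\|x_j\|_1$ for all large $j$.

Write $x_j=\sum_{i=1}^3m_{ji}[X_{ji}]$ in a maximal cone. Some coefficient satisfies $m_{ji}\ge c\|x_j\|_1/3$. By (F3),
$$\|x_j\|_1=\sum_i m_{ji}\|[X_{ji}]\|_1 .$$
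So the corresponding summand has $\|[X_{ji}]\|_1\le3/c$.

Only finitely many rays satisfy this bound. By Lemma 4.4(b), they lie in only finitely many maximal cones. These closed cones contain $x_j/q_j$ for all large $j$, so one of them contains $\theta$. This is a contradiction. ∎

*Proof of Theorem C.* (a) Suppose that all but finitely many bricks are rigid. By Voigt's lemma there are finitely many bricks of each dimension. Stable modules are bricks, so Theorem 4.1 applies and contradicts the hypothesis.

(b) Suppose that there are finitely many bricks of each dimension. By Theorem B(b), all stable modules are rigid. Again Theorem 4.1 gives a contradiction. ∎

## 5. Arbitrarily many simple modules

Theorems A and B hold for all $n$. Together with Lemma 4.2, they restrict any counterexample of finite global dimension to the second brick-Brauer–Thrall conjecture. All its moduli spaces of stable modules would be finite and reduced, and all its exchange relations would have the form
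$$[X]+[X']=\sum_i a_i[U_i],\qquad a_i\in\{0,1\}.$$
For $n\ge4$ the sum $\sum a_i$ can exceed $2$, as it already does for quivers of type $D_4$. The function $s$ is then no longer convex, and the argument of Section 4.C does not apply. We leave that case open, as well as the case of three simple modules with $h(\Lambda)>0$.
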